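\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\agr}{\operatorname{agr}}

\title{\textbf{The Degree Threshold for Global Rigidity of Random Regular Graphs on the Line}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is globally rigid on the line if every placement of its vertices at distinct real points is determined, up to isometry, by the lengths of its edges. Montgomery, Nenadov, Portier and Szab\'o showed that, with high probability, a random $d$-regular graph has this property when $d$ is a large constant and lacks it when $d=3$. They asked for the least degree that suffices, and conjectured that it is $4$. We disprove the conjecture and answer the question. For fixed $d\ge3$, a random $d$-regular graph on $n$ vertices is with high probability
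$$(i):\ \text{globally rigid if } d\ge5, \qquad (ii):\ \text{not globally rigid if } d\le4 .$$
The failure at $d=4$ is severe. For every $\delta>0$, there are two placements with the same edge lengths in which each vertex keeps its distance to at most $n^\delta$ vertices. Parts of our proofs resemble the cycle consistency analysis that Fan and Zhao developed for joint community detection and group synchronization.
\end{abstract}

\section{Introduction}\label{sec:intro}

Recovering points from some of their pairwise distances is a basic task in network localization and in the determination of molecular structure. The measured pairs form a graph $G$, and one asks whether the lengths of its edges determine the points up to isometry. For generic points on the line, this is the case exactly when $G$ is $2$-connected. For arbitrary distinct points the situation is quite different. No amount of connectivity suffices~\cite{GIMPS}, and deciding whether $G$ determines every placement is co-NP-complete~\cite{Gar}. Following~\cite{MNPS}, we call a graph that determines every placement at distinct real points \emph{globally rigid}.

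This paper concerns the uniformly random $d$-regular graph $G_{n,d}$, in which every point takes part in the same number of measurements. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} proved that with high probability (w.h.p.) $G_{n,d}$ is globally rigid when $d$ is a sufficiently large constant, and that $G_{n,3}$ is not. This leaves two questions.
\begin{enumerate}
\item \textit{What is the least degree $d$ for which $G_{n,d}$ is globally rigid w.h.p.?}
\item \textit{Just below that degree, how much of a placement can still be recovered?}
\end{enumerate}
The first question is posed in the section of open problems of~\cite{MNPS}, together with the conjecture that the answer is $4$.

\subsection{Our contribution}
We answer both questions. Let $d$ be fixed and let $n\to\infty$ with $dn$ even.
\begin{itemize}
\item[(i)] If $d\ge5$, then $G_{n,d}$ is globally rigid w.h.p.
\item[(ii)] For every $\delta>0$, w.h.p.\ $G_{n,4}$ has a placement in which no set of more than $n^\delta$ points can be recovered. In particular, $G_{n,4}$ is not globally rigid.
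\end{itemize}
We add three remarks.
\begin{enumerate}
\item Statement (ii) disproves the conjecture of~\cite{MNPS}. With their result for $d=3$, our results decide every fixed degree $d\ge3$.
\item In the random graph process, global rigidity and $2$-connectivity appear at the same moment~\cite{MNPS}. Random regular graphs separate the two properties, since $G_{n,4}$ is $4$-connected w.h.p.~\cite{Wor}.
\item The method has a parallel in the work of Fan and Zhao~\cite{FZ}. To exclude a wrong community assignment, they avoid a union bound over the unknown group elements. Consistency along a tree costs nothing, a giant component forces the elements on it, and every other node is tested by the cycles it closes with that component. We treat the coordinates of a second placement in a similar way. No theorem of~\cite{FZ} is used.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} restates global rigidity in terms of two partitions. Section~\ref{sec:main} gives the theorems and Section~\ref{sec:disc} discusses them. After some common preparation in Section~\ref{sec:proofprelim}, the theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. The Appendix contains the facts about random regular graphs that we need and two deferred proofs.

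\subsection{Related works}
Benjamini and Tzalik~\cite{BT} began the study of arbitrary points on the line with randomly revealed distances. Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS} found the hitting time for recovering a fixed placement, and~\cite{MNPS} found it for all placements at once. For a fixed placement, Zakharov~\cite{Zak} recovers almost all of the giant $2$-core of $G(n,(1+\varepsilon)/n)$. Higher dimensions are treated by Barnes, Petr, Portier, Randall Shaw and Sergeev~\cite{BPPRS} for arbitrary points, and by Lew, Nevo, Peled and Raz~\cite{LNPR} for generic ones.

On the structural side, Garamv\"olgyi~\cite{Gar} characterized the graphs that are not globally rigid on the line. He used the red--blue edge colorings that Grasegger, Legersk\'y and Schicho~\cite{GLS} introduced for flexible frameworks in the plane. Claim~\ref{claim:split} below is a form of his characterization and is not new.

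Our probabilistic tools include the pairing model~\cite{Wor}, the first moment method of Bollob\'as~\cite{Bol} for expansion, and the contiguity theorem of Kim and Wormald~\cite{KW}.

\subsection{Notations}
The vertex set is $V$, with $|V|=n$. For $S\subseteq V$, we write $e(S)$ for the number of edges inside $S$ and $e(S,\bar S)$ for the number leaving $S$. The cycle rank $\rk(\Gamma)$ of a multigraph $\Gamma$ is the dimension of its cycle space over $\mathbb F_2$. Logarithms are natural, and $H$ is the binary entropy function.

In the pairing model, each vertex has $d$ half-edges, and the half-edges are matched uniformly at random. The result is simple with probability bounded away from zero, and it is then distributed as $G_{n,d}$. So anything that holds w.h.p.\ in the pairing model holds w.h.p.\ for $G_{n,d}$~\cite{Wor}.

\section{Preliminary}\label{sec:prelim}

\subsection{Alternative placements}
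A \emph{placement} is an injective map $\bm x:V\to\mathbb R$. Two placements $\bm x^*$ and $\bm x$ are \emph{equivalent} if $|x_v^*-x_w^*|=|x_v-x_w|$ for every edge $vw$. The graph is \emph{globally rigid} if any two equivalent placements satisfy this equality for all pairs $v,w$.

A \emph{split} of $G$ is a pair of partitions of $V$, into \emph{red classes} and into \emph{blue classes}, such that
\begin{equation}\label{eq:split}
\boxed{\begin{aligned}
&\text{every edge lies inside a red class or inside a blue class, and}\\
&\text{every red class shares at most one vertex with every blue class.}
\end{aligned}}
\end{equation}
A split is \emph{nontrivial} if no class equals $V$.

\begin{claim}\label{claim:split}
A graph fails to be globally rigid if and only if it has a nontrivial split. For every split, there are two equivalent placements such that two vertices have the same distance in both exactly when they share a class.
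\end{claim}
The proof is in Section~\ref{sec:proofclaim}.

\subsection{Evaluation measurement}
We measure the agreement of two placements by
\[
\agr(\bm x,\bm x^*):=\max_{v\in V}\ \big|\{w\in V:\ |x_v-x_w|=|x_v^*-x_w^*|\}\big| .
\]
Isometric placements have agreement $n$. If $\bm x$ is equivalent to $\bm x^*$, then any subset of $\bm x^*$ whose distances are determined by the edge lengths has at most $\agr(\bm x,\bm x^*)$ points.

\section{Main results}\label{sec:main}

\begin{theorem}[Upper bound]\label{thm:upper}
For every fixed $d\ge5$, the graph $G_{n,d}$ is globally rigid w.h.p.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every fixed $\delta>0$, w.h.p.\ the graph $G_{n,4}$ has two equivalent placements $\bm x^*$ and $\bm x$ with $\agr(\bm x,\bm x^*)\le n^\delta$.
\end{theorem}

\paragraph{Phase transition}
At degree $5$ the edge lengths determine every placement entirely. At degree $4$ there are placements for which they determine at most $n^{1+\delta}$ of the $\binom n2$ distances.

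\paragraph{Proof strategy}
Two equivalent placements give each vertex two real labels, $x_v^*+x_v$ and $x_v^*-x_v$, and every edge preserves one of them. Once the edges are colored according to the label they preserve, we have two synchronization problems over the group $\mathbb R$. As in~\cite{FZ}, we do not enumerate the labels. They are constant on monochromatic components, so only the cycles matter. An inconsistency is a cycle made of one red path and one blue path, because its two turning points would get the same position.

For Theorem~\ref{thm:upper}, the small components are essentially trees, and every tree meets each giant component of the other color at most once. For $d\ge6$ an edge count then gives a contradiction. For $d=5$ we count these systems of trees. For Theorem~\ref{thm:lower}, we construct a coloring with small components whose inconsistent cycles are far apart, and we remove these cycles by recoloring.

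\paragraph{An intuitive justification}
This paragraph is informal and is not used in the proofs. Two forests on $V$ have fewer than $2n$ edges. A $5$-regular graph has $n/2$ more edges than that. Only components of linear size can hold so many extra edges, and such components create many inconsistent cycles. A $4$-regular graph has exactly $2n$ edges, so one cycle in each component is enough. There are about $n/\log n$ disjoint cycles available, which leaves room to keep all components small.

\section{Discussions}\label{sec:disc}

\subsection{Existing approaches and their limits}
The rigidity criterion of~\cite{MNPS} asks for an edge between any two disjoint sets of $n/15$ vertices, which forces a large degree. Our edge count needs only $e(S,\bar S)\ge\gamma|S||\bar S|/n$ with $\gamma>2$, together with the sparsity of small sets. Lemma~\ref{lem:cut} verifies this for $d\ge6$. For $d=5$, the first moment exponent in that lemma is positive at $|S|=n/2$, so that case needs a separate argument.

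The obstruction used in~\cite{MNPS} for $d=3$ is a cut whose edges form a matching. Our obstruction for $d=4$ is of a different kind, since it has at least $n^{1-\delta}$ classes of each color.

\subsection{Future works}
\begin{enumerate}
\item Does every $4$-regular graph of large enough girth fail to be globally rigid?
\item How small can the agreement in Theorem~\ref{thm:lower} be? Our method suggests a power of $\log n$.
\item Another problem in~\cite{MNPS} asks for the least $c$ at which $G(n,c/n)$ has a globally rigid subgraph of linear size. A version of Section~\ref{sec:lower} for irregular graphs might improve the known lower bound.
\end{enumerate}

\section{Proof Preliminaries}\label{sec:proofprelim}

\subsection{Proof of Claim~\ref{claim:split}}\label{sec:proofclaim}
For maps $\bm x^*,\bm x:V\to\mathbb R$, put $\rho=\bm x^*+\bm x$ and $\beta=\bm x^*-\bm x$. Then
\begin{equation}\label{eq:factor}
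(x_v^*-x_w^*)^2-(x_v-x_w)^2=(\rho_v-\rho_w)(\beta_v-\beta_w).
\end{equation}
If the maps are equivalent placements, then the level sets of $\rho$ and of $\beta$ satisfy~\eqref{eq:split}. The first condition follows from~\eqref{eq:factor} and the second from the injectivity of $\bm x^*$. If this split is trivial, then all distances agree.

Conversely, take a split. Let $\rho$ take distinct multiples of $n$ on the red classes, and let $\beta$ take distinct values in $\{1,\dots,n\}$ on the blue classes. Then $(\rho+\beta)/2$ and $(\rho-\beta)/2$ are injective. By~\eqref{eq:factor}, they give a pair the same distance exactly when it shares a class. If the split is nontrivial, some pair shares no class, because the union of two proper equivalence relations on $V$ is never $V\times V$. \qed

\subsection{Large and small classes}
Replacing every class of a split by the connected components it induces gives another split, and preserves nontriviality. We call the result a \emph{connected} split. Each edge lies in exactly one class and takes its color.

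The simplest consistency check is the following.
\begin{equation}\label{eq:check}
\text{A vertex outside a class $C$ has at most one neighbor in $C$.}
\end{equation}
Indeed, if $C$ is red, then two such edges would be blue, and their ends in $C$ would share two classes.

Given $\epsilon>0$, take $\eta$ from Lemma~\ref{lem:sparse}. Call a class \emph{large} if it has more than $\eta n$ vertices, and \emph{small} otherwise. From now on, constants in $O(\cdot)$ may depend on $\epsilon$ and $\eta$.

\begin{lemma}\label{lem:structure}
Fix $d\ge5$ and $\epsilon>0$. W.h.p.\ every nontrivial connected split of $G_{n,d}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every class has fewer than $n/2$ vertices.
\item Deleting at most $4\epsilon n+o(n)$ edges turns all small classes into trees.
\item There are at most $2/\eta$ large classes, and $O(1)$ vertices lie in two of them.
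\item For every class $C$, there are at least $|C|-O(1)$ small classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $|C|\ge n/2$, and let $S=V\setminus C\neq\emptyset$. By~\eqref{eq:check}, each vertex of $S$ has at most one neighbor outside $S$. This contradicts Lemma~\ref{lem:half} if $d=5$, and Lemma~\ref{lem:cut} if $d\ge6$. This proves (a).

A small class $C$ has cycle rank at most $\epsilon|C|+1$, which is at most $2\epsilon|C|$ when $|C|\ge1/\epsilon$. A class with fewer vertices has cycle rank at most $2$, and at most $\log n$ such classes contain a cycle (Lemma~\ref{lem:sparse}). The class sizes sum to $2n$, so (b) follows.

Part (c) follows from~\eqref{eq:split}. For (d), the vertices of $C$ lie in distinct classes of the other color, and $O(1)$ of these are large.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
By Claim~\ref{claim:split}, we must show that w.h.p.\ there is no nontrivial connected split. Step 1 treats $d\ge6$. Steps 2 to 4 treat $d=5$.

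\subsection{Step 1: An edge count for $d\ge6$}
Take $\gamma\in(2,3)$ from Lemma~\ref{lem:cut}, and fix $\epsilon<(\gamma-2)/20$. Suppose that a nontrivial connected split exists. Let $\alpha n<n/2$ be the size of its largest class. Let $\Lambda\le n+O(1)$ be the sum of the sizes of its large classes. Every class satisfies
\[
e(C)=\tfrac12\big(d|C|-e(C,\bar C)\big)\le\tfrac12\big(d-\gamma(1-\alpha)\big)|C| .
\]
By Lemma~\ref{lem:structure}(b) and (d), the small classes contain at most $(2n-\Lambda)-\alpha n+5\epsilon n$ edges in total. Hence
\[
\frac{dn}2\le\Big(\frac d2-\frac\gamma2(1-\alpha)-1\Big)\Lambda+(2-\alpha+5\epsilon)n .
\]
The coefficient of $\Lambda$ is positive. Substituting $\Lambda\le n+O(1)$ gives $(\gamma/2-1)(1-\alpha)\le5\epsilon+o(1)$, which contradicts the choice of $\epsilon$.

\subsection{Step 2: Certificates for $d=5$}
Let $\epsilon\le10^{-3}$ be a constant, to be fixed in Step 4. Suppose that a nontrivial connected split exists. Remove from the large classes the $O(1)$ vertices that lie in two of them, and make each of these vertices a singleton class in both colors. We now have the following structure.
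\begin{itemize}
\item The large classes are disjoint. We number them $1,\dots,a$, and call $i$ the \emph{label} of the $n_i$ vertices in class $i$. Each label is red or blue. The other $n_0$ vertices are \emph{plain}.
\item The other classes are \emph{blocks}. The blocks of one color partition the vertices that have no label of that color. No block contains two vertices with the same label. Let $k$ be the number of blocks.
\item Each block has a chosen spanning tree. An edge whose ends have the same label is \emph{inner}. The edges that are neither tree edges nor inner are \emph{free}. Let $m_i$ be the number of half-edges on inner edges of label $i$, and let $f$ be the number of free edges.
\end{itemize}
We call such a structure on a pairing a \emph{certificate}. Its \emph{profile} consists of $a$, the colors of the labels, the numbers $n_i$, $m_i$ and $f$, and the number of blocks of each color.

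The trees have $n+n_0-k$ edges in total. Counting all $5n/2$ edges gives
\begin{equation}\label{eq:M}
M:=n_0+\frac12\sum_{i\ge1}m_i=\frac32n+k-f .
\end{equation}
Put $p_0=n_0/M$ and $p_i=m_i/(2M)$ for $i\ge1$. These numbers sum to $1$.

W.h.p., the certificate of any nontrivial connected split has a profile that satisfies
\begin{equation}\label{eq:admissible}
a\le2/\eta,\quad f\le5\epsilon n,\quad n_i\ge\eta n/2,\quad m_i\ge2n_i-O(1),\quad p_i\le0.54\qquad(i\ge1).
\end{equation}
The first four conditions follow from Lemma~\ref{lem:structure} and the connectedness of the classes. For the last one, Lemma~\ref{lem:bol} gives $m_i\le4.3n_i$. Also $k\ge n_i$ and $n_i<n/2$. So
\[
p_i\le\frac{4.3n_i}{3n+2n_i-10\epsilon n}\le\frac{2.15}{3.99}<0.54 .
\]
Only $n^{O(1)}$ profiles satisfy~\eqref{eq:admissible}. It therefore suffices to fix one of them and show that the expected number $\mathcal E$ of certificates with this profile, in the pairing model, is exponentially small.

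\subsection{Step 3: Counting the trees}
Let $h_R$ and $h_B$ be the sums of $p_i$ over the red labels and over the blue labels. By symmetry, assume that $h_B\le h_R$, so that $h_B\le1/2$. Set
\[
z=0.7,\qquad u=\frac2{35},\qquad \tau_i=\max\{\sqrt{p_i},u\},\qquad W_i=\frac zu\,\frac{p_i(\tau_i+u)^4}{\tau_i^2}.
\]
Blue blocks contain only red labels, and red blocks contain only blue labels. For blue blocks put $(h,\pi)=(h_R,\frac12)$, and for red blocks put $(h,\pi)=(h_B,1)$. In both cases put $D=0.8(1-h)$. Since $16zu=0.64$, the two values $D$ and $D'$ satisfy
\begin{equation}\label{eq:DD}
DD'=0.64(1-h_R)(1-h_B)\ge16zu\,p_0 .
\end{equation}
Consider a block with label set $I$ and with $l$ plain vertices, so that its size is $s=|I|+l$. Its weight is
\begin{equation}\label{eq:omega}
\omega(I,l)=\begin{cases}
z\,p_i\tau_i^3, & s=1,\ I=\{i\},\\[2pt]
\frac5{16}u^2D, & s=1,\ I=\emptyset,\\[2pt]
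5\,(uD)^l\prod_{i\in I}z\,p_i\tau_i^2, & s=2,\\[2pt]
5\pi u^2\,(s-2)!\,D^l\prod_{i\in I}W_i, & s\ge3 .
\end{cases}
\end{equation}

\begin{lemma}\label{lem:trees}
Fix the labels of the vertices, the blocks, and the $2f$ free half-edges. Let $T$ be the number of ways to choose the tree edges, as pairs of half-edges, in agreement with the profile. There is an absolute constant $C_0$ such that
\[
T\,\Big(\frac{p_0}2\Big)^{n_0}\prod_{i\ge1}p_i^{m_i/2}\ \le\ O(1)\cdot C_0^{\,f}\;5^{\,n-k}\,z^{-n}\prod_{\textup{blocks}}\omega .
\]
\end{lemma}
\begin{proof}
Take a block of size $s\ge2$, and prescribe $j_v\ge1$ tree half-edges at each of its vertices, with $\sum j_v=2s-2$. There are $(s-2)!/\prod(j_v-1)!$ trees with these degrees. So the prescribed half-edges can be paired into a spanning tree in $(s-2)!\prod j_v$ ways. We account for $\prod j_v$ by calling one of these half-edges at each vertex \emph{principal} and the others \emph{extra}. The block then has exactly $s-2$ extra half-edges.

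Thus $T$ equals $\prod_{s\ge2}(s-2)!$ times a number of \emph{markings}. A marking declares each non-free half-edge to be inner, principal for a block, or extra for a block.

By~\eqref{eq:admissible}, $p_i^{m_i/2}\le O(1)\,p_i^{n_i}\tau_i^{m_i-2n_i}$. So we give a vertex of label $i$ with $r$ inner half-edges the weight $p_i\tau_i^{r-2}$, and a plain vertex the weight $p_0/2$. We also give each extra half-edge the weight $u$, and compensate with a factor $u^{2-s}$ for each block of size $s\ge2$.

Call a vertex \emph{regular} if it has no free half-edge. Summing the weight of a regular vertex over its own markings gives the following values.
\begin{center}
\begin{tabular}{ll}\toprule
Vertex & Total weight\\\midrule
label $i$, block of size $1$ & $p_i\tau_i^3$\\
label $i$, block of size $2$ (no extra half-edge) & $5p_i\tau_i^2$\\
label $i$, block of size at least $3$ & $5p_i\tau_i^{-2}(\tau_i+u)^4$\\
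plain, neither block a singleton & $\frac{p_0}2\cdot20(2u)^3$\\
plain, exactly one block a singleton & $\frac{p_0}2\cdot5u^4$\\\bottomrule
\end{tabular}
\end{center}
A regular plain vertex cannot lie in two singleton blocks.

Next we gain a factor $\frac12$ for each blue block of size $s\ge3$ whose vertices are all regular. Mark the vertices independently, with probabilities proportional to the weights. The blue blocks are disjoint, so the events that they receive exactly $s-2$ extra half-edges are independent. There are three cases.
\begin{itemize}
\item The block has a plain vertex whose red block is not a singleton. This vertex contributes $\mathrm{Binom}(3,\frac12)$ extra half-edges, so the probability is at most $\frac38$.
\item The block has no plain vertex. Its number $Y$ of extra half-edges is a sum of independent Bernoulli variables with means $\theta_j\le\frac12$, because $u\le\tau_i$. So $\mathcal P(Y\text{ odd})=\frac12\big(1-\prod(1-2\theta_j)\big)\le\frac12$. Also $\mathcal P(Y=0)\ge\prod(1-2\theta_j)$, so $\mathcal P(Y\text{ even},\,Y>0)\le\frac12$. Hence $\mathcal P(Y=s-2)\le\frac12$.
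\item Otherwise, the block has a plain vertex whose red block is a singleton. We pay for the factor $\frac12$ by doubling the last entry of the table.
\end{itemize}

Now multiply by $z/5$ for each vertex and by $5$ for each block. This multiplies the total by $z^n5^{k-n}$. A labeled vertex then contributes $zp_i\tau_i^3/5$, $zp_i\tau_i^2$ or $uW_i$, according to the size of its block. By~\eqref{eq:DD}, the contributions of the two kinds of plain vertices satisfy
\[
16zp_0u^3\le(uD)(uD'),\qquad zp_0u^4\le(uD)\Big(\frac{u^2D'}{16}\Big).
\]
So a plain vertex can be charged $uD$ in each of its blocks of size at least $2$, and $u^2D/16$ in each of its singleton blocks. Collecting the factors block by block gives~\eqref{eq:omega}.

At most $2f$ vertices are not regular. Since $u\le\tau_i\le1$, the total weight of such a vertex is at most an absolute constant times $p_i$, where $i=0$ for a plain vertex. Its charge in~\eqref{eq:omega} is at least a positive absolute constant times $p_i$. It also spoils the factor $\frac12$ of at most one block. These losses are covered by $C_0^{\,f}$.
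\end{proof}

\subsection{Step 4: Sum over the partitions}
For each color $c$, let $Z_c=\sum_{I,l}\omega(I,l)/l!$. Here $I$ ranges over the sets of labels of the other color, and $|I|+l\ge1$. Put $Z=Z_R+Z_B$.

\begin{lemma}\label{lem:Z}
Every profile that satisfies~\eqref{eq:admissible} has $Z\le0.58$.
\end{lemma}
The proof is in Appendix~\ref{app:Z}.

Fix the labels of the vertices. The sum of $\prod\omega$ over the partitions into $k_B$ blue blocks equals $n_0!\prod_{i\text{ red}}n_i!$ times the coefficient of $y_0^{n_0}\prod_{i\text{ red}}y_i^{n_i}$ in
\[
\frac1{k_B!}\Big(\sum_{I,l}\omega(I,l)\,\frac{y_0^{\,l}}{l!}\prod_{i\in I}y_i\Big)^{k_B}.
\]
This coefficient is at most $Z_B^{k_B}/k_B!$. The same holds for the red blocks. By the binomial theorem,
\begin{equation}\label{eq:partitions}
\sum_{\text{both partitions}}\ \prod_{\text{blocks}}\omega\ \le\ (n_0!)^2\prod_{i\ge1}n_i!\cdot\frac{Z^k}{k!}.
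\end{equation}
The labels can be assigned in $n!/(n_0!\prod n_i!)$ ways. The free edges can be chosen in $\binom{5n}{2f}(2f-1)!!$ ways. Once the trees are fixed, the inner edges can be chosen in $\prod(m_i-1)!!$ ways. Stirling's formula and~\eqref{eq:M} give
\[
n_0!\,(2f-1)!!\prod_{i\ge1}(m_i-1)!!\ \le\ n^{O(1)}\Big(\frac{3n+2k}e\Big)^{\frac32n+k}\Big(\frac{p_0}2\Big)^{n_0}\prod_{i\ge1}p_i^{m_i/2}.
\]
Each pairing has probability $1/(5n-1)!!$. Lemma~\ref{lem:trees} and~\eqref{eq:partitions} therefore yield
\[
\mathcal E\le n^{O(1)}\binom{5n}{2f}C_0^{\,f}\cdot\frac{n!}{k!}\cdot\frac{\big((3n+2k)/e\big)^{\frac32n+k}}{(5n/e)^{\frac52n}}\cdot5^{\,n-k}z^{-n}Z^k .
\]
Let $\xi=k/n$ and $\epsilon'=5H(2\epsilon)+5\epsilon\log C_0$. Then
\begin{align*}
\frac1n\log\mathcal E&\le\xi\log\frac Z\xi+\Big(\frac32+\xi\Big)\log\frac{3+2\xi}5-\log z+\epsilon'+o(1)\\
&=\xi\log\frac{0.4Z}{\xi}+\frac32\log\frac{0.6z^{-2/3}}{3/2}+\Big(\frac32+\xi\Big)\log\Big(\frac32+\xi\Big)+\epsilon'+o(1)\\
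&\le\Big(\frac32+\xi\Big)\log\big(0.4Z+0.6z^{-2/3}\big)+\epsilon'+o(1),
\end{align*}
where the last step uses the concavity of the logarithm. We have $0.6z^{-2/3}<0.7611$ and $0.4Z\le0.232$, so the first term is less than $-0.01$. Choose $\epsilon$ so small that $\epsilon'<0.005$. Then $\mathcal E$ is exponentially small, and Theorem~\ref{thm:upper} follows. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
We may assume that $\delta\le1$. By Claim~\ref{claim:split}, it suffices to find a split in which every class has at most $n^\delta/2$ vertices.

Kim and Wormald~\cite{KW} proved the following. A property holds w.h.p.\ for $G_{n,4}$ if and only if it holds w.h.p.\ for the union of two independent uniform Hamilton cycles, conditioned to have no common edge. The conditioning event has probability tending to $e^{-2}$, so we may work with the unconditioned multigraph $G$.

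We generate $G$ from two disjoint cycles, called \emph{circles}, each with $n$ vertices, called \emph{slots}. A uniformly random bijection gives each slot a \emph{partner} on the other circle, and we identify partners. Put
\[
q=\lceil n^{\delta/200}\rceil,\qquad K=\lfloor n/q^5\rfloor,\qquad L=q^2\log^2n,\qquad r=\lceil\log^2n\rceil .
\]

\subsection{Step 1: Choosing the root cycles}
On each circle, mark $\lfloor n/q\rfloor$ slots at mutual distance at least $q$. Reveal the pairs of partners in which both slots are marked. Identify each such pair to a \emph{junction}, and call the resulting graph the \emph{scaffold} $X$. From now on, ``slot'' means a vertex of $X$ that is not a junction.

The number $m$ of junctions is hypergeometric with mean $(1+o(1))n/q^2$. So w.h.p.\ $m\ge n/(2q^2)$, and we condition on such an $X$. The remaining bijection is uniform among those that never pair two marked slots. Only $o(n)$ slots are marked, so symmetry gives the following fact, valid as long as $o(n)$ further pairs have been revealed.
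\begin{itemize}
\item[(U)] The partner of an unrevealed slot equals any given slot with conditional probability at most $(1+o(1))/n$. It equals any given unrevealed and unmarked slot of the other circle with conditional probability $(1+o(1))/n$.
\end{itemize}

The junctions cut the circles into $2m$ paths, called \emph{strands}, each of length at least $q$. The strands are the edges of a $4$-regular multigraph on the junctions. Their total length is $2n$, so at least $3m/2$ of them have length at most $4n/m\le8q^2$.

A multigraph with at most $m$ vertices and at least $5m/4$ edges has a cycle with $O(\log m)$ edges, by the Moore bound~\cite{AHL}. Apply this repeatedly to the strands of length at most $8q^2$, deleting the junctions of each cycle found. We obtain $\Omega(m/\log m)$ vertex-disjoint cycles in $X$, each of length at most $L$. Choose $2K$ of them as \emph{root cycles}, and color $K$ of these red and $K$ blue.

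A root cycle is shorter than a circle, so it uses strands of both circles. Hence it has at least $q-1$ unmarked slots on each circle.

Orient every root cycle cyclically. The other edges of $X$ form a graph with even degrees, and we give it an Eulerian orientation. All these choices depend only on $X$.

\subsection{Step 2: A random coloring}
Every vertex of $G$ now has two outgoing arcs. Root arcs keep the color of their cycle. If exactly one outgoing arc of a vertex is a root arc, the other gets the opposite color. If neither is a root arc, an independent fair coin makes one red and the other blue.

Let the red classes and the blue classes be the connected components of the two colors, including singletons. These partitions satisfy the first condition of~\eqref{eq:split}, but possibly not the second.

For a color $c$, the \emph{$c$-orbit} of a vertex consists of all vertices and arcs that can be reached from it along directed paths of color $c$. A vertex on no root cycle of color $c$ has at most one outgoing arc of color $c$. At a vertex on such a cycle, all outgoing arcs of color $c$ are root arcs. So an orbit follows a single path until it stops, closes up, or reaches a root cycle of color $c$. In the last case it ends in a strongly connected union of root cycles that intersect in $G$.

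Thus every orbit contains exactly one terminal strong component, and the two ends of an arc of color $c$ lead to the same one. It follows that
\begin{equation}\label{eq:orbits}
\text{two vertices in the same class of color $c$ have intersecting $c$-orbits.}
\end{equation}

\begin{lemma}\label{lem:orbits}
W.h.p.\ the following event $\mathcal A$ holds. The scaffold has no monochromatic directed path of $r$ non-root arcs, and every orbit has at most $q^5$ vertices.
\end{lemma}
The proof is in Appendix~\ref{app:orbits}.

\subsection{Step 3: Cycle consistency analysis}
The \emph{class graph} $\mathcal I$ is the bipartite multigraph whose nodes are the classes. It has one edge for each vertex of $G$, joining the red class and the blue class of that vertex. The second condition of~\eqref{eq:split} says that $\mathcal I$ has no double edge.

\begin{lemma}\label{lem:classgraph}
Fix $t\ge2$ and $j\in\{0,2\}$. Let $N_{t,j}$ be the number of ordered $t$-tuples of distinct edges of $\mathcal I$ that form a connected subgraph of cycle rank at least $j$. For large $n$,
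\[
\mathbb E\big[N_{t,j}\mathbf 1_{\mathcal A}\big]\le2^t\,n^{1-j}\,q^{13(t+1)} .
\]
\end{lemma}
\begin{proof}
Choose $t$ vertices of $X$ independently and uniformly, one after another. After each choice, explore the red orbit and then the blue orbit of the corresponding vertex of $G$. Reveal the partner of every slot visited, including all slots of the root cycles in the orbit, and reveal the coins as they are needed. Stop an exploration at any vertex of $G$ that was already visited in the same color.

Let $\hat X$ be obtained from $X$ by contracting each root cycle to one vertex. We record the exploration in a growing multigraph $\Gamma$ on vertices of $\hat X$. Its edges are the non-root arcs traversed, together with a \emph{chord} for each pair of partners revealed. Every new edge is attached at a vertex that is already in $\Gamma$.

An \emph{arrival} is a new starting point or the far end of a new edge. It is a \emph{landing} if it is a starting point or the far end of a chord. It is a \emph{meeting} if its vertex is already in $\Gamma$.

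\medskip\noindent\textit{A counted tuple forces meetings.}
Suppose that the chosen vertices form a tuple counted by $N_{t,j}$. Let $G'\subseteq G$ be the union of their $2t$ orbits. By~\eqref{eq:orbits}, two chosen vertices in a common class are joined in $G'$ by a path of that color. So $G'$ is connected, and hence so is $\Gamma$.

These paths also lift each cycle of the tuple in $\mathcal I$ to an element of the cycle space of $G'$. The red part of the lift has odd degree exactly at the vertices of $G$ that correspond to the edges of the cycle. Consequently, no nonempty sum of the lifts of $j$ independent cycles is a sum of root cycles.

Inserting chords where needed and deleting root arcs maps the cycle space of $G'$ linearly into that of $\Gamma$. The kernel consists of sums of root cycles. Therefore $\rk(\Gamma)\ge j$. The number of meetings is
\[
t+|E(\Gamma)|-|V(\Gamma)|=t-1+\rk(\Gamma)\ \ge\ J:=t-1+j .
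\]

\medskip\noindent\textit{Meetings force close landings.}
Assume that $\mathcal A$ holds, and stop the exploration at the $J$-th meeting. Call the components of $\Gamma$ without its chords \emph{fragments}. Let $\lambda(F)\ge1$ be the number of landings in a fragment $F$, counted with multiplicity. Counting arrivals in each fragment gives
\begin{equation}\label{eq:fragments}
\sum_F\big(\lambda(F)-1+\rk(F)\big)=J .
\end{equation}
In particular, $\lambda(F)\le J+1$.

A \emph{run} is a maximal sequence of non-root arcs that are traversed in succession in one orbit and form a directed path in $X$. By $\mathcal A$, a run has fewer than $r$ arcs. A run begins at a starting point, or at the partner of the slot that was just reached. In the second case there are two possibilities. If the chord is new, the run begins at a landing. If the chord is old, then reaching that slot was a meeting.

We charge each run to this starting point, landing or meeting. Each of them is charged at most once per color, and a run charged to a landing lies in the fragment of that landing. So every fragment consists of at most $2(J+1)+2J$ runs, and has at most $R:=(4J+2)r$ edges.

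Every cycle of $\hat X$ contains a whole strand, so it has length at least $q>2R$. Hence all fragments are trees. Call a landing \emph{close} if it is within distance $R$ in $\hat X$ of an earlier landing. In each fragment, all landings except the first are close. By~\eqref{eq:fragments}, there are at least $J$ close landings.

\medskip\noindent\textit{Close landings are unlikely.}
On $\mathcal A$ there are at most $N:=3tq^5$ landings. A ball of radius $R$ in $\hat X$ contains at most one junction or contracted root cycle, so it corresponds to at most $5LR$ vertices of $X$. By (U), each of the first $N$ landings is close with conditional probability at most $10NLR/n$. So at least $J$ of them are close with probability at most
\[
\big(10N^2LR/n\big)^J\le\big(q^{13}/n\big)^J .
\]
Each tuple of vertices of $G$ is chosen with probability at least $(2n)^{-t}$. Therefore $\mathbb E[N_{t,j}\mathbf 1_{\mathcal A}]\le(2n)^t(q^{13}/n)^J$, which gives the lemma.
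\end{proof}

Markov's inequality now shows that both of the following hold w.h.p.
\begin{enumerate}[label=(P\arabic*)]
\item No connected subgraph of $\mathcal I$ with at most $6$ edges has cycle rank at least $2$.
\item Every class has at most $n^{0.4\delta}$ vertices.
\end{enumerate}
For (P1), take $j=2$ and $t\le6$, and note that $q^{91}=o(n)$. For (P2), take $j=0$ and $t=\lceil4/\delta\rceil$. A class of size $s>t$ contributes at least $(s-t)^t$ tuples, while w.h.p.\ $N_{t,0}\le nq^{14(t+1)}$. Hence $s\le t+n^{1/t}q^{28}\le n^{0.4\delta}$.

\subsection{Step 4: Removing the inconsistent cycles}
Assume (P1) and (P2). Call a blue class \emph{bad} if it lies on a double edge of $\mathcal I$, and \emph{good} otherwise. For each bad class $B$, merge all red classes that meet $B$ into one class $R_B$, and replace $B$ by singletons.

No red class meets two bad classes. Otherwise $\mathcal I$ would contain two double edges joined by a path with at most two edges, contrary to (P1). So the sets $R_B$ are disjoint, and we again have two partitions of $V$. Every edge still lies inside a class, because $B\subseteq R_B$.

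It remains to check that a good blue class $B'$ meets each new red class at most once. This is clear for the red classes that were not merged. Suppose that $B'$ meets $R_B$ twice. Since $B'$ is good, it meets two different old red classes, and both of them meet $B$. This gives a $4$-cycle of $\mathcal I$ through $B$. Together with the double edge at $B$, it contradicts (P1).

The new partitions therefore form a split. By (P2), every class has at most $n^{0.8\delta}\le n^\delta/2$ vertices. Theorem~\ref{thm:lower} follows. \qed

\appendix
\section{Expansion of random regular graphs}\label{app:rrg}
The first two lemmas are known. The other two are first moment computations in the manner of~\cite{Bol}.

\begin{lemma}[Small sets]\label{lem:sparse}
Fix $d\ge3$ and $\epsilon\in(0,1)$. There is $\eta>0$ such that, w.h.p., every $S$ with $|S|\le\eta n$ satisfies $e(S)\le(1+\epsilon)|S|$ in $G_{n,d}$. Also, w.h.p.\ there are at most $\log n$ cycles of length at most $1/\epsilon$.
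\end{lemma}
\begin{proof}
In the pairing model, the expected number of violating sets is at most
\[
\sum_{1\le s\le\eta n}\binom ns2^{ds}\Big(\frac{2s}n\Big)^{(1+\epsilon)s}\le\sum_{1\le s\le\eta n}\Big(e\,2^{d+2}\Big(\frac sn\Big)^\epsilon\Big)^s ,
\]
which is $o(1)$ for small $\eta$. The expected number of cycles of bounded length is $O(1)$.
\end{proof}

\begin{lemma}[Bollob\'as~\cite{Bol}]\label{lem:bol}
If $0<\zeta<1$ and $2^{4/d}<(1-\zeta)^{1-\zeta}(1+\zeta)^{1+\zeta}$, then w.h.p.\ $e(S,\bar S)\ge\frac d2(1-\zeta)|S|$ for all $S$ with $|S|\le n/2$ in $G_{n,d}$. For $d=5$ we may take $\zeta=0.72$, which gives $e(S,\bar S)\ge0.7|S|$.
\end{lemma}

\begin{lemma}[Sparsest cut]\label{lem:cut}
For fixed $d\ge6$ there is $\gamma\in(2,3)$ such that, w.h.p., $e(S,\bar S)\ge\gamma|S||\bar S|/n$ for all $S$ in $G_{n,d}$.
\end{lemma}
\begin{proof}
Take $\eta_0$ from Lemma~\ref{lem:sparse} with $\epsilon=1/2$. Sets with $|S|\le\eta_0n$ satisfy $e(S,\bar S)\ge3|S|$. So let $|S|=\alpha n$ with $\eta_0\le\alpha\le1/2$, and put $\bar\alpha=1-\alpha$ and $v=\alpha\bar\alpha\le1/4$. The expected number of such sets with $e(S,\bar S)=yn$ is
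\[
\binom n{\alpha n}\binom{d\alpha n}{yn}\binom{d\bar\alpha n}{yn}\frac{(yn)!\,(d\alpha n-yn-1)!!\,(d\bar\alpha n-yn-1)!!}{(dn-1)!!}=n^{O(1)}e^{n\left(H(\alpha)-\frac d2\Upsilon\right)} .
\]
Here $\Upsilon$ is the mutual information of two Bernoulli$(\alpha)$ variables that differ with probability $2y/d$. By compactness, it suffices to show that the exponent is negative whenever $y\le2v$.

The function $\Upsilon$ decreases in $y$ for $y\le dv$, and $y/d\le v/3$. Hence
\[
H(\alpha)-\frac d2\Upsilon\le3\big(\alpha H(\bar\alpha/3)+\bar\alpha H(\alpha/3)\big)-2H(\alpha).
\]
The inequality $-(1-x)\log(1-x)\le x-x^2/2$ bounds the first term by $v\log(9/v)+11v/6$. The inequality $\log(1/x)\ge2(1-x)/(1+x)$, for $0<x\le1$, gives
\[
H(\alpha)=v\log\frac1v+\alpha^2\log\frac1\alpha+\bar\alpha^2\log\frac1{\bar\alpha}\ \ge\ v\Big(\log\frac1v+\frac{2+4v}{2+v}\Big).
\]
So the exponent is at most $v\big(\log(9v)+\frac{11}6-\frac{4+8v}{2+v}\big)$. The bracket increases on $(0,\frac14]$. At $v=\frac14$ it equals $\log\frac94-\frac56<0$.
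\end{proof}

\begin{lemma}\label{lem:half}
W.h.p.\ $G_{n,5}$ has no set $S$ with $1\le|S|\le n/2$ in which every vertex has at most one neighbor outside $S$.
\end{lemma}
\begin{proof}
Such a set has $e(S)\ge2|S|$, so Lemma~\ref{lem:sparse} lets us assume that $|S|=\sigma n$ with $\eta_0\le\sigma\le1/2$. Put $\bar\sigma=1-\sigma$. Write $e(S,\bar S)=yn$, where $y=\theta\sigma$ and $0\le\theta\le1$. The expected number of such sets is
\[
\binom n{\sigma n}\binom{\sigma n}{yn}5^{yn}\,\frac{(5\bar\sigma n)!}{(5\bar\sigma n-yn)!}\cdot\frac{(5\sigma n-yn-1)!!\,(5\bar\sigma n-yn-1)!!}{(5n-1)!!}=n^{O(1)}e^{n\Phi(\sigma)} .
\]
With $\ell(x)=x\log x$, the exponent is
\[
\Phi(\sigma)=-\ell(\bar\sigma)-\ell(y)-\ell(\sigma-y)+y\log5+\ell(5\bar\sigma)-\tfrac12\ell(5\bar\sigma-y)+\tfrac12\ell(5\sigma-y)-\tfrac52\log5 .
\]
Fix $\theta$. For $0<\sigma\le1/2$,
\[
\Phi''(\sigma)=\frac4{\bar\sigma}+\frac{3-\theta}{2\sigma}-\frac{(5+\theta)^2}{2(5\bar\sigma-y)}\ \ge\ \frac4{\bar\sigma}+\frac1\sigma-\frac9{2\bar\sigma}>0 .
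\]
Also $\Phi(0)=0$, and $\Phi(\frac12)=\frac12\big(H(\theta)+\theta\log5\big)-\frac32\log2\le\frac12\log\frac34$. By convexity, $\Phi(\sigma)\le\sigma\log\frac34$. A union bound completes the proof.
\end{proof}

\section{Proof of lemmas}

\subsection{Proof of Lemma~\ref{lem:Z}}\label{app:Z}
We first bound $Z_c$ for one color. Sums over $i$ run over the labels that its blocks may contain, so $\sum p_i=h$. Put $Q=\sum p_i^2$.

\paragraph{Blocks of size 1 and 2}
Blocks of size $1$ contribute at most
\[
z\sum p_i^{5/2}+zu^3+\tfrac14u^2\le0.7\sum p_i^{5/2}+0.001 .
\]
H\"older's inequality gives $\sum p_i^4\ge Q^3/h^2$. Hence $\sum_{i\ne j}p_i^2p_j^2\le Q^2(1-Q/h^2)\le h^2Q/4$. Since $p_i\tau_i^2\le p_i^2+u^2p_i$, blocks of size $2$ contribute at most
\[
\tfrac52z^2\Big(\tfrac14h^2Q+2u^2hQ+u^4\Big)+5zuD\,(Q+u^2)+\tfrac52u^2D^2\le0.315\,hQ+0.16(1-h)Q+0.006 .
\]
Together, these blocks contribute at most
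\begin{equation}\label{eq:low}
\sum p_i\,A(p_i)+0.007,\qquad A(p):=0.7p^{3/2}+0.315p .
\end{equation}

\paragraph{Blocks of size at least 3}
We claim that
\begin{equation}\label{eq:W}
W_i\le0.8p_i(1+y_i),\qquad y_i:=20.5p_i .
\end{equation}
With $v=\tau_i/u\ge1$, we have $W_i/p_i=0.04(v+1)^4/v^2$. If $p_i\le u^2$, this equals $0.64$. Otherwise $p_i=u^2v^2$, and~\eqref{eq:W} follows from
\[
20+\frac43v^2-\frac{(v+1)^4}{v^2}=\frac13(v-6)^2+2-\frac4v-\frac1{v^2}\ge0 .
\]
The last inequality is immediate on each of $[1,3]$ and $[3,\infty)$.

Let $\varphi(y)=\log(1+y)-y/(1+y)$. This is the maximum of $\log(1+(1+y)x)-x$ over $x\ge0$. So~\eqref{eq:W} gives $1+tW_i\le\exp(0.8tp_i+\varphi(y_i))$ for all $t\ge0$. Define $g(p)=\varphi(20.5p)/p$, and define the coefficients $c_s$ by
\[
\sum_sc_st^s=e^{Dt}\prod_i(1+tW_i)\le\exp\Big(0.8t+\sum p_ig(p_i)\Big).
\]
Blocks of size at least $3$ contribute $5\pi u^2\sum_{s\ge3}(s-2)!\,c_s$.

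For $s\ge3$, a Gamma variable of shape $s-1$ exceeds $3$ with probability at least $4e^{-3}$. Thus $(s-2)!\le\frac{e^3}4\int_3^\infty t^{s-2}e^{-t}\,dt$. Also $\int_3^\infty t^{-2}e^{-t/5}\,dt=0.0920\ldots<0.093$. So the contribution is at most
\[
2\pi\kappa\exp\Big(\sum p_ig(p_i)\Big),\qquad \kappa:=0.0039>\frac52u^2\cdot\frac{e^3}4\cdot0.093 ,
\]
where $\pi\in\{\frac12,1\}$ is the parameter in~\eqref{eq:omega}.

For blue blocks, $\pi=\frac12$ and $h\le1$. Convexity bounds the contribution by $\kappa\big(1+\sum p_ie^{g(p_i)}\big)$. For red blocks, $\pi=1$ and $h\le\frac12$. Convexity with the weights $2p_i$, and the inequality $4x-4\le x^2$, bound it by
\[
\kappa\Big(2+\sum p_i\big(4e^{g(p_i)/2}-4\big)\Big)\le\kappa\Big(2+\sum p_ie^{g(p_i)}\Big).
\]

\paragraph{The total}
Adding these bounds to~\eqref{eq:low} for both colors gives
\begin{equation}\label{eq:total}
Z\le\max_{0<p\le0.54}\big(A(p)+\kappa e^{g(p)}\big)+3\kappa+0.014 .
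\end{equation}
The derivative of $\varphi(y)/y$ has the sign of $\chi(y)=y^2/(1+y)^2-\varphi(y)$. We have $\chi(0)=0$, $\chi'(y)=y(1-y)/(1+y)^3$ and $\chi(2)>0>\chi(3)$. So $\varphi(y)/y$ increases up to a point $y^*\in(2,3)$ and decreases afterwards. Its maximum is $y^*/(1+y^*)^2\le2/9$.

Thus $g\le41/9$ everywhere, and $g$ is decreasing for $p\ge0.25$. Since $A$ is increasing, evaluation at the endpoints gives the following upper bounds.
\begin{center}
\begin{tabular}{cccc}\toprule
Range of $p$ & $A(p)$ & $e^{g(p)}$ & $A(p)+\kappa e^{g(p)}$\\\midrule
$(0,0.25]$ & $0.167$ & $96$ & $0.542$\\
$[0.25,0.42]$ & $0.323$ & $50$ & $0.518$\\
$[0.42,0.54]$ & $0.448$ & $26$ & $0.550$\\\bottomrule
\end{tabular}
\end{center}
By~\eqref{eq:total}, $Z\le0.55+0.0117+0.014<0.58$. \qed

\subsection{Proof of Lemma~\ref{lem:orbits}}\label{app:orbits}
A directed path of $r$ non-root arcs in $X$ contains at most one junction. So it contains the outgoing arcs of at least $r/2-2$ consecutive slots of one strand. These slots lie on one circle, so they belong to distinct vertices of $G$. Reveal their partners and coins in turn. Root cycles contain at most $2KL=o(n)$ slots. By (U), each outgoing arc therefore has a given color with conditional probability at most $2/3$. A union bound over the $O(n)$ such stretches proves the first statement.

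For the second statement, explore the $c$-orbit of a given vertex of $X$. Until the path stops, closes up or reaches a root cycle of color $c$, at least one of any two consecutive steps reaches a slot. The partner of this slot is unrevealed, since otherwise the path has closed up. By (U), the partner lies on a root cycle of color $c$ with conditional probability at least $(1-o(1))K(q-1)/n\ge q^{-4}/2$. So the path has at most $q^4\log^2n$ steps, with probability $1-n^{-\omega(1)}$.

If the path reaches a root cycle of color $c$, reveal the partners of the slots on that cycle. Continue in the same way with each further root cycle of color $c$ that is found. Let $j=\lceil\log n\rceil$. To find $j$ further cycles, at least $j$ of the first $jL$ partners must lie on root cycles. By (U), this has probability at most
\[
\binom{jL}j\Big(\frac{4KL}n\Big)^j\le\Big(\frac{4e\log^4n}q\Big)^j=n^{-\omega(1)} .
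\]
Hence the orbit has at most $1+q^4\log^2n+jL\le q^5$ vertices, with probability $1-n^{-\omega(1)}$. A union bound over the starting vertices and the two colors completes the proof. \qed

\end{document}
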